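\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Turaev-Viro and Reshetikhin-Turaev theories via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $Z_{TV,\C}\cong Z_{RT,Z(\C)}$ as 3-2-1 TQFTs for every spherical fusion category $\C$. We read the state sum on a Heegaard surface and turn it into the surgery formula by Dehn twists. The algebra needed for this comes down to the trace of the twist on an induced object.
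\end{abstract}
\maketitle

\section*{Introduction}

In this paper we reprove that the Turaev-Viro theory of a spherical fusion category $\C$ is equivalent to the Reshetikhin-Turaev theory of its Drinfeld center $Z(\C)$. Turaev and Virelizier proved the isomorphism of TQFTs in \cite{TV10}; see also their book \cite{TV17}. The equivalence of 3-2-1 theories is Theorem 3.1 of Balsam's paper \cite{Bal10b}, which builds on \cite{KB10} and \cite{Bal10a}.

Both proofs first make the state sum into a topological invariant of $Z(\C)$-colored links, and then show that this invariant obeys the surgery formula. Turaev and Virelizier use moves on skeletons and a computation of the coend of $Z(\C)$ by Hopf monads. Balsam evaluates the braiding, cup and cap on explicit cell decompositions and finds the action of $SL_2(\mathbb Z)$ on the space of the torus. To reach other surfaces, he then checks each of the four moves between parametrizations.

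None of these computations is needed. Give each simple object $Y\in Z(\C)$ the weight $d_Y\theta_Y^m$, add them up, and forget the half-braidings. With $\DD^2=\sum_i d_i^2$, the result is
\begin{equation*}
\sum_Y d_Y\,[Y]=\DD^2\sum_i d_i\,[X_i],\qquad
\sum_Y d_Y\theta_Y^{\pm1}\,[Y]=\DD^2\,[\one].
\end{equation*}
The first identity says that the state sum is the value of a Kirby-colored link on a Heegaard surface. The second says that a Kirby-colored curve with framing $\pm1$ may be laid on top of that surface at the cost of a constant. Sliding over such a curve performs a Dehn twist. After enough twists the Heegaard diagram is that of $S^3$, and the curves we have added form a surgery link for the original manifold. This settles the closed case for each cell decomposition separately, without using the invariance of the state sum or any vector space attached to a surface. The rest of the theorem follows by linear algebra.

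The individual ingredients are known. The second identity is the case $n=1$ of the indicator formula of Ng and Schauenburg \cite[Theorem 4.1]{NS07}; we include a proof. The passage from Dehn twists to surgery is Lickorish's \cite{Lic62}. Roberts used it in skein theory \cite{Rob94}, and used Kirby-colored Heegaard curves to compare the two invariants for quantum $\mathfrak{sl}_2$ \cite{Rob95}. For graphs on surfaces and their evaluation on handlebodies, see \cite{Kir11} and \cite{CGPT20}. The closest recent work is that of Bridges, Cui and Geer \cite{BCG26}, who treat closed manifolds without assuming semisimplicity. They also draw $Z(\C)$-colored graphs on Heegaard diagrams, and they derive a surgery formula by constructing a Heegaard diagram of the surgered manifold; compare \cite{CC17} for Hopf algebras. The linear algebra at the end is Turaev's comparison argument \cite[Chapter III]{Tur94}, which is also used in \cite{TV17}. What we contribute is the direct conversion of the state sum into the surgery formula by the two identities above.

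Section~\ref{s:theories} proves the two identities and reviews the two theories. Section~\ref{s:closed} treats closed manifolds. Section~\ref{s:extended} deduces the equivalence of the extended theories, including gluing along circles.

\section{State Sums and Surgery}\label{s:theories}

In this section we fix notation and list the facts that we take from the literature. As in \cite{KB10}, $\C$ is a strict spherical fusion category over an algebraically closed field $\kk$ of characteristic zero. Its simple objects are $X_i$, their dimensions are $d_i$, and $\DD^2=\sum_i d_i^2$ is nonzero \cite{ENO05}. The center $Z(\C)$ is modular \cite{Mug03}. The forgetful functor $Z(\C)\to\C$ preserves tensor products and duality, and we omit it from the notation. We often omit $\otimes$ between objects.

An object $Y\in Z(\C)$ has a half-braiding $\sigma_Y(W)\colon YW\to WY$, natural in $W\in\C$. In every diagram, a crossing is evaluated by the half-braiding of its \emph{lower} strand, or by the inverse. The twist is $\theta$, and the evaluation of a $Z(\C)$-colored ribbon graph $\Gamma$ in a ball or in $S^3$ is $F(\Gamma)$. We use two formal colors for closed curves:
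\[
\omega=\sum_{i\in\Irr(\C)}d_iX_i,\qquad \Omega=\sum_{Y\in\Irr(Z(\C))}d_YY .
\]
A link with the subscript $\omega$ or $\Omega$ has that color on every component.

The forgetful functor has a left adjoint $I$, given as follows (\cite{Mug03}, \cite[Section 2]{KB10}). As an object of $\C$, $I(X)=\bigoplus_i X_iXX_i^*$. The component of its half-braiding from $X_iXX_i^*W$ to $WX_jXX_j^*$ is
\begin{equation}\label{e:induction}
\sqrt{d_i}\sqrt{d_j}\,\sum_a u_a\otimes\id_X\otimes v_a .
\end{equation}
Here $\varphi_a\in\Hom(\one,X_i^*WX_j)$ and $\varphi^a\in\Hom(X_i^*WX_j,\one)$ are dual bases under composition. The map $u_a\colon X_i\to WX_j$ is $\varphi_a$ with its first leg bent, and $v_a\colon X_i^*W\to X_j^*$ is $\varphi^a$ with its last leg bent.

\begin{lemma}\label{l:trace}
For every simple $X\in\C$,
\[
\sum_{Y\in\Irr(Z(\C))} d_Y\,\theta_Y^m\,\dim\Hom_\C(X,Y)=
\begin{cases}
\DD^2\,d_X, & m=0,\\
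\DD^2\,\dim\Hom_\C(\one,X), & m=\pm1.
\end{cases}
\]
\end{lemma}

\begin{proof}
By adjunction the left side is $\tr\theta^m_{I(X)}$. For $m=0$ this is $\sum_i d_i^2d_X$.

For $m=1$ it is the trace of the braiding of $I(X)$ with itself. The diagonal blocks of that braiding are the maps \eqref{e:induction} with $j=i$ and $W=X_iXX_i^*$. Fix $i$, put $U=X_i^*X_i$, and let $\eta\colon\one\to U$ and $\epsilon\colon U\to\one$ be the duality maps, so that $\epsilon\eta=d_i$. Then $\varphi_a$ is a basis of $\Hom(\one,UXU)$. Taking partial traces over the two outermost factors turns $u_a$ into $(\epsilon\otimes\id)\varphi_a\colon\one\to XU$ and $v_a$ into $\varphi^a(\id\otimes\eta)\colon UX\to\one$. Taking the remaining trace gives
\[
\tr(u_a\otimes\id_X\otimes v_a)=\varphi^a\circ T\varphi_a,\qquad
T\varphi=\rho\big((\epsilon\otimes\id)\varphi\big)\otimes\eta ,
\]
where $\rho\colon\Hom(\one,XU)\to\Hom(\one,UX)$ is the cyclic rotation. So the $i$th block contributes $d_i$ times the trace of the linear operator $T$.

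Every vector in the image of $T$ has the form $w\otimes\eta$, and
\[
T(w\otimes\eta)=\eta\otimes(\epsilon\otimes\id_X)w\otimes\eta .
\]
Hence $T^2$ maps into the subspace $\eta\otimes\Hom(\one,X)\otimes\eta$, on which $T$ is multiplication by $d_i$. The trace of $T$ is therefore $d_i\dim\Hom(\one,X)$. Summing over $i$ proves the case $m=1$.

Finally, reverse the tensor product of $\C$. The center keeps the same underlying objects and dimensions, while half-braidings and twists are inverted. This gives the case $m=-1$.
\end{proof}

Multiplying by $d_X$ and summing over $X$, we get
\begin{equation}\label{e:gauss}
\sum_Y d_Y^2=\DD^4,\qquad \sum_Y d_Y^2\theta_Y^{\pm1}=\DD^2 .
\end{equation}
Thus Reshetikhin-Turaev theory for $Z(\C)$, with $\DD^2$ as the square root of its global dimension, has no anomaly.

\begin{definition}
An \emph{extended surface} is a closed oriented surface $N$ with finitely many disjoint marked disks. Each disk has a color in $Z(\C)$ and a marked point on its boundary. An \emph{extended 3-manifold} $(M,\Gamma)$ is a compact oriented 3-manifold with a $Z(\C)$-colored ribbon graph whose free ends lie on the marked disks of $\partial M$.
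\end{definition}

This is the model of 3-2-1 theories used in \cite{KB10} and \cite{Bal10b}. The marked disks stand for boundary circles, and thickening the strands of $\Gamma$ gives the framed tubes that stand for corners.

\subsection*{Reshetikhin-Turaev theory}
We use the following facts about $Z_{RT}=Z_{RT,Z(\C)}$, from \cite[Chapters II and IV]{Tur94}.
\begin{enumerate}
\item[(R1)] If $(M,\Gamma)$ is obtained from $(S^3,\Gamma)$ by surgery on a framed link $J$ with $n$ components, then $Z_{RT}(M,\Gamma)=\DD^{-2n-2}F(\Gamma\cup J_\Omega)$.
\item[(R2)] $Z_{RT}$ is a TQFT. The space $Z_{RT}(N)$ is dual to $Z_{RT}(\overline N)$, and it is spanned by the vectors $Z_{RT}(M,\Gamma)$ with $\partial M=N$.
\end{enumerate}

\subsection*{Turaev-Viro theory}
Take a polytope decomposition of $M$ in the sense of \cite{KB10}, in which the marked disks are 2-cells. The boundary sphere of each 3-cell $B$, viewed from outside, carries a dual graph $\Pi_B$. It has a vertex in each 2-cell and an edge across each edge.

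We present $\Gamma$ by diagrams $\Gamma_B$ on these spheres. The diagram $\Gamma_B$ runs under the edges of $\Pi_B$ and meets its vertices only in free ends. The ends match across interior 2-cells, and pushing each $\Gamma_B$ into $B$ gives $\Gamma$. By general position, such data exist and extend any given decomposition of $\partial M$. The state sum of \cite{KB10} is the case in which each tube is a 3-cell $B$ and $\Gamma_B$ follows its longitude.

Let $l$ be a labeling of the edges by simple objects of $\C$. It colors the dual edges. An oriented 2-cell receives the space $\Hom_\C(\one,V)$, where $V$ is the product, in cyclic order, of the colors of all strands at its dual vertex, including those of $\Gamma$. The two orientations give dual spaces. For a decomposed surface $(N,\Delta)$, the space $H_{TV}(N,\Delta)$ is the direct sum over labelings of the tensor product of these spaces.

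Insert a pair of dual bases at each interior 2-cell, evaluate each graph $\Pi_B\cup\Gamma_B$ on its sphere, and multiply over $B$. This gives $Z(M,\Gamma,l)\in H_{TV}(\partial M)$, and the state sum is
\begin{equation}\label{e:statesum}
Z_{TV}(M,\Gamma)=\DD^{-2v}\sum_l Z(M,\Gamma,l)\prod_e d_{l(e)}^{\,n_e}.
\end{equation}
Here $v$ counts the vertices, those on the boundary with weight $\frac12$. Likewise $n_e$ is $1$ for an interior edge and $\frac12$ for a boundary edge. Two facts make this a TQFT.
\begin{enumerate}
\item[(T1)] Gluing along a decomposed surface contracts the corresponding state spaces. This is immediate from \eqref{e:statesum}.
\item[(T2)] For manifolds with tubes, the state sum does not depend on the decomposition of the interior \cite{KB10}.
\end{enumerate}
In particular the cylinder $N\times[0,1]$ gives a projector $P$ on $H_{TV}(N,\Delta)$. Its image is $Z_{TV}(N)$, and cylinders identify the images for different $\Delta$. We always attach such a cylinder along $\partial M$ as a collar, so that $Z_{TV}(M,\Gamma)\in Z_{TV}(\partial M)$. By (T2) this changes nothing for manifolds with tubes. We do not assume invariance when $\Gamma$ has coupons; it will be a consequence.

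\section{Heegaard surfaces and Dehn twists}\label{s:closed}

In this section we show that the two theories agree on closed extended 3-manifolds. We begin with a way to evaluate graphs on a handlebody.

Let $\HH$ be an oriented handlebody with boundary $\Sigma$. Fix disjoint properly embedded disks, called \emph{cuts}, that divide $\HH$ into balls. A \emph{net} is a graph embedded in $\Sigma$, with edges colored by objects of $\C$ and vertices by morphisms.

\begin{definition}
Let $s$ be a net transverse to the cuts. At each cut, let $V$ be the product of the colors that cross it. Close off the strands on its two sides with $\varphi_a$ and $\varphi^a$, where these are dual bases of $\Hom_\C(\one,V)$ and $\Hom_\C(V,\one)$. This leaves a net on the boundary sphere of each ball. Define $E(s)\in\kk$ by multiplying their evaluations and summing over the bases.
\end{definition}

By sphericality, the choice of a first strand at each cut does not matter.

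A $Z(\C)$-colored ribbon graph $x\subset\HH$ can be pushed into a collar of $\Sigma$ and drawn as a diagram on $\Sigma$. We view $\Sigma$ from outside, so \emph{above} means nearer to $\Sigma$. The diagram is a net once its crossings are read as vertices, so $E(x)$ is defined. We write $x\cdot y$ for $y$ placed above $x$. The top layer $y$ may be any net, since a crossing only uses the half-braiding of its lower strand.

\begin{lemma}\label{l:invariance}
\leavevmode
\begin{enumerate}
\item On nets, $E$ is invariant under isotopy and satisfies the relations of the graphical calculus of $\C$ in any disk.
\item On ribbon graphs, $E$ is invariant under isotopy in $\HH$ and satisfies the relations of the graphical calculus of $Z(\C)$ in any ball.
\item Let $K\subset\HH$ be a framed link disjoint from $x$. Then $E(x\cup K_\Omega)$ depends only on the isotopy class of $x$ in the manifold obtained from $\HH$ by surgery on $K$.
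\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h\colon V\to V'$ be a morphism, and let $\psi_b,\psi^b$ be dual bases for $V'$. Then $\sum_a h\varphi_a\otimes\varphi^a=\sum_b\psi_b\otimes\psi^bh$. So any vertex, cup or cap can be moved across a cut, which gives isotopy invariance. Any disk can then be shrunk off the cuts, and the relations hold on each sphere.

(2) By (1), $E$ is invariant under isotopy in the collar. The complement of a spine of $\HH$ is a collar, and we choose the spine dual to the cuts. A generic isotopy in $\HH$ pushes finitely many strands through edges of the spine. Up to isotopy in the collar, each such move sweeps a strand lying below all the others across a cut. On the boundary of the adjacent ball, this passes the strand under the vertex $\varphi_a$ or $\varphi^a$. The value is unchanged because the half-braiding of the strand is natural. For the relations, shrink the ball until it projects to a disk free of other strands, and apply (1).

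(3) A generic isotopy in the surgered manifold crosses the cores of the new solid tori finitely many times. Each crossing slides a strand of $x$ over a component of $K$. Invariance under this slide is the usual property of $\Omega$, and it follows from (2). Namely, fuse the strand with the color $Y$ of the component into simple colors $Y'$, with weights $d_{Y'}$. Carry one of the two new vertices around the component. The sum over $Y$, with weights $d_Y$, now undoes a fusion and leaves the slid strand next to the color $\Omega$.
\end{proof}

Curves on $\Sigma$ are given the surface framing. We write $\gamma^{\pm1}$ for the curve $\gamma$ with that framing changed by $\pm1$.

\begin{lemma}\label{l:top}
Let $x$ be a diagram on $\Sigma$. If $\beta$ consists of $r$ disjoint simple closed curves and $\gamma$ is a simple closed curve, then
\[
E(x\cdot\beta_\Omega)=\DD^{2r}E(x\cdot\beta_\omega),\qquad
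E(x\cdot\gamma^{\pm1}_\Omega)=\DD^2E(x).
\]
\end{lemma}

\begin{proof}
Color one of the top curves by a simple $Y\in Z(\C)$. A change of framing contributes $\theta_Y$ or $\theta_Y^{-1}$. The curve is the upper strand at each of its crossings, so every morphism of $\C$ slides along it. Write $\id_Y=\sum\iota\pi$, a sum over the simple summands of $Y$ in $\C$, and slide each $\pi$ once around the curve. This replaces the color $Y$ by $\sum_i\dim\Hom_\C(X_i,Y)\,X_i$. By Lemma~\ref{l:trace}, the color $\Omega$ becomes $\DD^2\omega$ for the surface framing and $\DD^2\one$ for the framings $\pm1$. A curve colored by $\one$ can be erased.
\end{proof}

We also need two facts from \cite{Lic62}. First, every orientation-preserving homeomorphism of $\Sigma$ is isotopic to a product of Dehn twists and their inverses. Second, in $\Sigma\times[0,1]$, surgery on a level copy of $\gamma^{\pm1}$ amounts to cutting along that level and regluing by the Dehn twist about $\gamma$ or its inverse, according to the sign.

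\begin{theorem}\label{t:closed}
For every closed extended 3-manifold and every decomposition of it, $Z_{TV}(M,\Gamma)=Z_{RT}(M,\Gamma)$.
\end{theorem}

\begin{proof}
Both sides are multiplicative under disjoint union, so we assume that $M$ is connected.

\subsection*{The state sum}
Let $\HH$ be the complement of an open regular neighborhood of the 1-skeleton. It is a handlebody, say of genus $g$. The 2-cells provide cuts that divide it into one ball for each 3-cell. If the decomposition has $v$ vertices, then it has $g+v-1$ edges. Let $\beta\subset\Sigma=\partial\HH$ consist of one meridian of each edge.

The diagrams $\Gamma_B$ join up into a diagram of $\Gamma$ on $\Sigma$, lying below $\beta$. Cutting $\Gamma\cdot\beta$ along the 2-cells gives exactly the graphs $\Pi_B\cup\Gamma_B$. The weighted sum over labelings in \eqref{e:statesum} colors $\beta$ by $\omega$. So by Lemma~\ref{l:top},
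\begin{equation}\label{e:one}
Z_{TV}(M,\Gamma)=\DD^{-2v}E(\Gamma\cdot\beta_\omega)
=\DD^{-2v-2(g+v-1)}E(\Gamma\cdot\beta_\Omega).
\end{equation}

\subsection*{The surgery link}
Let $b\subset\beta$ consist of the meridians of the $g$ edges outside a maximal tree of the 1-skeleton. Attaching 2-handles to $\HH$ along $b$ gives $M$ minus a ball.

Next choose $g$ of the cuts that together open $\HH$ into a single ball. Choose disjoint curves $\lambda=\lambda_1\cup\dots\cup\lambda_g$ such that $\lambda_k$ crosses the $k$th of these cuts once and misses the other $g-1$. Attaching 2-handles to $\HH$ along $\lambda$ gives a ball. Since $\Hom(\one,X_i)=0$ unless $X_i=\one$, only the trivial coloring contributes to $E(\lambda_\omega)$. Hence
\begin{equation}\label{e:lambda}
E(\lambda_\omega)=1,\qquad E(\lambda_\Omega)=\DD^{2g}.
\end{equation}

Both $b$ and $\lambda$ cut $\Sigma$ into a sphere with $2g$ holes. So there is an orientation-preserving homeomorphism $f$ of $\Sigma$ with $f(b)=\lambda$. Up to isotopy, it is a product of $n$ Dehn twists and inverse twists. Stack the $n$ twist curves in order in a layer $\Sigma\times[0,1]$ above $\Gamma$, with the corresponding framings $\pm1$, and call this link $J$. Surgery on $J$ turns the layer into the mapping cylinder of $f$. After this surgery, any system of curves $c$ at the bottom of the layer is isotopic, with its surface framing, to $f(c)$ at the top.

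Place $\lambda$ above $J$. Let $\BB$ be the ball obtained from the part of $\HH$ below $\lambda$ by attaching 2-handles along $\lambda$. It contains $\Gamma\cup J$. Surgery on $J$ turns $\BB$ into $\HH$ with 2-handles attached along $f^{-1}(\lambda)=b$, which is $M$ minus a ball. Thus $\Gamma\cup J\subset\BB$ is a surgery presentation of $(M,\Gamma)$.

\subsection*{The comparison}
Add the components of $J$ one at a time on top of $\beta$, using Lemma~\ref{l:top}. Then push $\beta$ up through $J$, using Lemma~\ref{l:invariance}(3) with $K=J$. This gives
\begin{equation}\label{e:two}
E(\Gamma\cdot\beta_\Omega)
=\DD^{-2n}E(\Gamma\cdot\beta_\Omega\cdot J_\Omega)
=\DD^{-2n}E(\Gamma\cdot J_\Omega\cdot f(\beta)_\Omega).
\end{equation}

Write $f(\beta)=\lambda\sqcup\mu$, and push the $v-1$ curves $\mu$ slightly below $\lambda$. They lie on a sphere in $\BB$ that is parallel to $\partial\BB$ and encloses $\Gamma\cup J$. So they form a $0$-framed unlink in $\BB$, split from $\Gamma\cup J$. By \eqref{e:gauss}, each of them evaluates to $\DD^4$.

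Surgery on $\lambda$ with the surface framing attaches 2-handles along $\lambda$ on both sides of its level. The manifold obtained from $\HH$ by this surgery therefore contains $\BB$. By Lemma~\ref{l:invariance}(3) with $K=\lambda$, we may shrink $\Gamma\cup J\cup\mu$ within $\BB$ into a small ball in $\HH$. There we replace it by its evaluation. With \eqref{e:lambda}, we obtain
\begin{equation}\label{e:three}
E(\Gamma\cdot J_\Omega\cdot f(\beta)_\Omega)=\DD^{4(v-1)}\,\DD^{2g}\,F(\Gamma\cup J_\Omega).
\end{equation}
Combining \eqref{e:one}, \eqref{e:two} and \eqref{e:three} gives
\[
Z_{TV}(M,\Gamma)=\DD^{-2n-2}F(\Gamma\cup J_\Omega),
\]
which is $Z_{RT}(M,\Gamma)$ by (R1).
\end{proof}

\section{The equivalence of 3-2-1 theories}\label{s:extended}

We can now prove the main theorem. Both theories assign the category $Z(\C)$ to a circle, and we compare them there by the identity functor.

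\begin{theorem}\label{t:main}
Let $\C$ be a spherical fusion category. For every extended surface $N$ there is a unique isomorphism
\[
\Phi_N\colon Z_{RT,Z(\C)}(N)\longrightarrow Z_{TV,\C}(N)
\]
that takes $Z_{RT}(M,\Gamma)$ to $Z_{TV}(M,\Gamma)$ whenever $\partial M=N$. These isomorphisms are compatible with
\begin{enumerate}
\item the maps induced by extended cobordisms;
\item disjoint unions;
\item homeomorphisms, and morphisms between the colors of the marked disks;
\item gluing of surfaces along circles.
\end{enumerate}
Hence $Z_{TV,\C}\cong Z_{RT,Z(\C)}$ as 3-2-1 TQFTs.
\end{theorem}

\begin{proof}
Fix a decomposition $\Delta$ of $N$. Let $V(N)$ be the vector space freely spanned by decomposed extended 3-manifolds with boundary $(N,\Delta)$. The two theories give linear maps
\[
r\colon V(N)\to Z_{RT}(N),\qquad t\colon V(N)\to Z_{TV}(N),
\]
and $r$ is onto by (R2).

\subsection*{The isomorphism}
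By gluing and Theorem~\ref{t:closed},
\[
\langle t(u),t(u')\rangle=\langle r(u),r(u')\rangle
\qquad\text{for all } u\in V(N),\ u'\in V(\overline N).
\]
If $t(u)=0$, then $r(u)$ pairs trivially with all of $Z_{RT}(\overline N)$, so $r(u)=0$. Thus $t(u)\mapsto r(u)$ is a well-defined surjection $\im t\to Z_{RT}(N)$.

Now apply Theorem~\ref{t:closed} to $N\times S^1$, with a closed strand through each marked disk:
\[
\dim Z_{TV}(N)=\tr P=Z_{TV}(N\times S^1)=Z_{RT}(N\times S^1)=\dim Z_{RT}(N).
\]
Since $\kk$ has characteristic zero, the two dimensions are equal as integers. It follows that $\im t=Z_{TV}(N)$ and that our surjection is a bijection. Let $\Phi_N$ be its inverse. Then $\Phi_N\circ r=t$, and this determines $\Phi_N$ because $r$ is onto.

\subsection*{Naturality}
Let $W$ be an extended cobordism from $N$ to $N'$. For $u\in V(N)$,
\[
Z_{TV}(W)\,\Phi_N\,r(u)=t(W\cup u)=\Phi_{N'}\,r(W\cup u)=\Phi_{N'}\,Z_{RT}(W)\,r(u).
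\]
This proves (1). Taking $W$ to be a cylinder between two decompositions shows that $\Phi_N$ is independent of $\Delta$.

Part (2) holds because both $r$ and $t$ send $u\sqcup u'$ to the tensor product of the images of $u$ and $u'$, and such vectors span.

Part (3) is a special case of (1). In both theories a homeomorphism acts by its mapping cylinder, and a morphism of colors acts by a cylinder with a coupon on one strand. For the state sum, the last assertion is seen by sliding the coupon into the dual vertex of the marked disk.

\subsection*{Gluing along circles}
Suppose that two marked disks of $N$ have colors $Y$ and $Y^*$, with $Y$ simple. Form $N'$ by removing them and joining their boundaries by a cylinder. Let $W_Y$ be the cobordism from $N$ to $N'$ obtained by attaching a 1-handle to $N\times[0,1]$ along the two disks and joining the two strands through it. We claim that, in each theory, the gluing map on the summand indexed by $Y$ is
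\begin{equation}\label{e:glue}
\frac{\sqrt{d_Y}}{\DD}\,Z(W_Y).
\end{equation}
Part (4) then follows from (1).

In Reshetikhin-Turaev theory this is how gluing is defined: the summand consists of graphs with a $Y$-colored strand through the new handle. The constant is a normalization, and we use the one for which gluing preserves the pairings.

In Turaev-Viro theory, the gluing map of \cite{KB10} is induced by the following map of state spaces (the formula is recalled in \cite[Section 1]{Bal10a}). Join the vectors on the two disks along their $Y$ legs. Draw an $X_i$-colored strand around one of them, crossing over $Y$. Then sum over $i$ with weight $\sqrt{d_i}\sqrt{d_Y}/\DD$. To compare this with $W_Y$, make the handle a single 3-cell $B$ whose side has one 2-cell and one new edge, the longitude. The picture just described is $\Pi_B\cup\Gamma_B$, left open at the vertex of the new 2-cell. The factor $\sqrt{d_i}$ is the weight of the new boundary edge in \eqref{e:statesum}. This is \eqref{e:glue}.
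\end{proof}

Since $Z_{TV}(M,\Gamma)=\Phi_{\partial M}Z_{RT}(M,\Gamma)$, the state sum is independent of the decomposition for graphs with coupons as well. In particular, a ball containing one coupon $\psi$ gives the vector corresponding to $\psi$. This value is adopted as a definition in \cite{Bal10b}; here it follows from the state sum.

\end{document}
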